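\documentclass[fleqn]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A short proof of the uniform Lyndon interpolation property in propositional modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{{\bf K}}
\newcommand{\GL}{{\bf GL}}
\newcommand{\Grz}{{\bf Grz}}
\newcommand{\Sub}{{\sf Sub}}
\newcommand{\lit}{{\sf lit}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kurahashi's theorem that $\K$, ${\bf KB}$, $\GL$, $\Grz$ and several related modal logics have the uniform Lyndon interpolation property (ULIP).
The proof attaches an explicit formula to each point of a finite Kripke model, and needs no layered bisimulations, sequent calculi or fixed point theorems.
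It also lowers Kurahashi's bound $3n+3$ on the modal depth of the interpolants to $2n+1$ for $\GL$ and to $3n+1$ for $\Grz$, where $n$ is the number of boxed subformulas.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

By Craig's theorem \cite{Cra57}, a valid implication $\varphi \to \psi$ factors through a formula in the vocabulary shared by $\varphi$ and $\psi$.
Two refinements of this property have received much attention in modal logic.
The Lyndon interpolation property (LIP) \cite{Lyn59} asks that the interpolant also respect the polarities of variables.
It holds for $\K$, ${\bf S4}$ and the other logics of the modal cube \cite{Fit83,Kuz16}, for $\GL$ \cite{Sham11} and for $\Grz$ \cite{Mak14}.
The uniform interpolation property (UIP), found by Pitts \cite{Pit92} in intuitionistic logic, asks that the interpolant depend only on $\varphi$ and on the variables to be removed.
It holds for $\GL$ \cite{Shav93}, $\K$ \cite{Ghi95,Vis96}, $\Grz$ \cite{Vis96} and ${\bf KT}$ \cite{Bil07}, and fails for ${\bf S4}$ \cite{GZ95} and ${\bf K4}$ \cite{Bil07}.

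Kurahashi \cite{Kur20} combined the two into the uniform Lyndon interpolation property (ULIP).
He proved it for $\K$, ${\bf KD}$, ${\bf KT}$, ${\bf KB}$, ${\bf KDB}$ and ${\bf KTB}$ with interpolants no deeper than $\varphi$, and for $\GL$ and $\Grz$ with interpolants of depth at most $3n(\varphi)+3$, where $n(\varphi)$ counts the boxed subformulas of $\varphi$.
Following Visser \cite{Vis96}, he amalgamates two models along a layered bisimulation.
The valuation of the amalgam is given by a table of sixteen cases, and for $\GL$ and $\Grz$ its points are selected by means of witnesses, which track three layers of the bisimulation at once.
More recently, Sierra Miranda and Studer \cite{SS26a,SS26b} have established ULIP proof-theoretically for $\GL$ and for other provability logics, which we do not treat.
Their method rests on cut elimination for non-wellfounded sequent calculi and on polarity preserving solutions of systems of modal equations.

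In this paper, we derive Kurahashi's results, depth bounds included, directly from the finite model property.
To each point satisfying $\varphi$ we attach a formula $\chi$ true at that point, and we show that every model of $\chi$ is covered by a model of $\varphi$.
The interpolant is the disjunction of such formulas.
Two observations keep the proof short.
First, polarities need no case analysis: a point of the cover obeys the literals prescribed for it, and otherwise copies the point that it covers.
Second, for $\GL$ and $\Grz$ the natural definition of $\chi$ is circular only through a single box, and transitivity allows us to omit the inner occurrences of that box.
What remains is an ordinary recursion, from which the depth can be read off.

Several ingredients are borrowed.
Our covers are variants of the product models of \cite{Vis96,Kur20} and of Marx's bisimulation products (see \cite{BCI25}).
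The formulas of Section \ref{Sec:K} are Fine's normal forms \cite{Fin75} with some literals erased, and erasing literals from normal forms is a known route to uniform interpolants (see \cite{Ghi95,DH00,BCI25,WF26}).
The relation $R$ of Section \ref{Sec:GL} is that of the usual transitive filtration.
It is used in \cite{Kur20}, as are a height obtained by counting boxes and the formulas $\Box(\alpha \to \Box\alpha)$ for $\Grz$.
Interpolants are viewed as solutions of modal equations in \cite{SS26a,SS26b}, and omitting the inner box is akin to substituting $\top$ for the unknown in the de Jongh--Sambin fixed point theorem (see \cite{Boo93}).
Our contribution is the direct argument assembled from these ideas, in particular the closed recursion of Section \ref{Sec:GL}, and the resulting bounds.

Section \ref{Sec:IP} fixes the notation.
Section \ref{Sec:Cov} introduces covers and a criterion for ULIP.
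In Section \ref{Sec:K}, we apply the criterion to $\K$, ${\bf KB}$ and related logics.
These include six Euclidean logics, whose ULIP is deduced in \cite{Kur20} from LIP and local tabularity.
Section \ref{Sec:GL}, which can be read independently of Section \ref{Sec:K}, treats $\GL$ and $\Grz$.

\section{Modal logics and uniform Lyndon interpolation}\label{Sec:IP}

We write formulas in negation normal form.
Thus they are built from the {\it literals} $p$, $\neg p$ and the constants $\top$, $\bot$ by $\land$, $\lor$, $\Box$ and $\Diamond$.
The negation $\neg\alpha$ is computed by the De Morgan laws, and $\alpha \to \beta$ stands for $\neg\alpha \lor \beta$.
Let $\Sub(\varphi)$ be the set of subformulas of $\varphi$, literals being regarded as atomic, and let $\lit(\varphi)$ be the set of literals in $\Sub(\varphi)$.
A variable $p$ occurs {\it positively} in $\varphi$ if $p \in \lit(\varphi)$, and {\it negatively} if $\neg p \in \lit(\varphi)$.
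The modal depth of $\varphi$ is denoted by $d(\varphi)$.
We put
\[
	B(\varphi) = \{\Box\alpha : \Box\alpha \in \Sub(\varphi)\ \text{or}\ \Diamond\neg\alpha \in \Sub(\varphi)\}, \qquad n(\varphi) = |B(\varphi)|.
\]
The usual translations between this language and the language $\{\bot, \to, \Box\}$ of \cite{Kur20} preserve polarities and depth.
If $\varphi$ is the translation of $\varphi_0$, then each member of $B(\varphi)$ is the translation of a boxed subformula of $\varphi_0$.
Hence our bounds also hold with $n(\varphi)$ counted as in \cite{Kur20}.

\begin{defn}[\cite{Kur20}]\label{Def:ULIP}
Let $P$ and $Q$ be finite sets of variables, and let $F = P \cup \{\neg q : q \in Q\}$.
A {\it uniform Lyndon interpolant} of $(\varphi, P, Q)$ in a logic $L$ is a formula $\theta$ such that
\begin{enumerate}
	\item $\lit(\theta) \subseteq \lit(\varphi) \setminus F$;
	\item $L \vdash \varphi \to \theta$;
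	\item $L \vdash \theta \to \psi$ whenever $L \vdash \varphi \to \psi$ and $\lit(\psi) \cap F = \emptyset$.
\end{enumerate}
The logic $L$ has {\it ULIP} if every triple $(\varphi, P, Q)$ has such an interpolant in $L$.
\end{defn}

We consider the following normal modal logics:
\begin{itemize}
	\item $\K$, ${\bf KD}$, ${\bf KT}$, ${\bf KB}$, ${\bf KDB}$ and ${\bf KTB}$;
	\item ${\bf K5}$, ${\bf KD5}$, ${\bf K45}$, ${\bf KD45}$, ${\bf KB5}$ and ${\bf S5} = {\bf KT5}$;
	\item $\GL = \K + \{\Box(\Box p \to p) \to \Box p\}$ and $\Grz = \K + \{\Box(\Box(p \to \Box p) \to p) \to p\}$.
\end{itemize}
For $L$ in the first two groups, an {\it $L$-frame} is a finite Kripke frame $(W, \prec)$ that is serial, reflexive, symmetric, transitive or Euclidean as required by the axioms ${\bf D}$, ${\bf T}$, ${\bf B}$, ${\bf 4}$ and ${\bf 5}$ in the name of $L$.
A {\it $\GL$-frame} is a finite strict partial order, and a {\it $\Grz$-frame} is a finite reflexive partial order.
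An {\it $L$-model} is a Kripke model on an $L$-frame.
We use the same symbols $\prec$ and $\Vdash$ in different models, and call $y$ a {\it successor} of $x$ if $x \prec y$.

The following two textbook facts are the only results that we assume (see \cite{Boo93,CZ97,Che80}).

\begin{fact}\label{FMP}
For each logic $L$ listed above, $L \vdash \alpha$ if and only if $\alpha$ is true at every point of every $L$-model.
\end{fact}

\begin{fact}\label{Fin}
Up to equivalence in $\K$, there are only finitely many formulas of depth at most $k$ in a given finite set of variables.
\end{fact}

\section{Labelled covers}\label{Sec:Cov}

From now on, $L$ is one of the logics above, and $\varphi$, $P$, $Q$ and $F$ are fixed as in Definition \ref{Def:ULIP}.
A {\it label} is a set $\Gamma \subseteq \Sub(\varphi)$ that contains neither $\bot$ nor a pair $p, \neg p$, and that contains both conjuncts of each of its conjunctions and some disjunct of each of its disjunctions.
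For a point $u$ of a model, put
\[
	\Gamma_u = \{\alpha \in \Sub(\varphi) : u \Vdash \alpha\}, \qquad
	\lambda_u = \bigwedge \{\ell \in \lit(\varphi) \setminus F : u \Vdash \ell\}.
\]
Then $\Gamma_u$ is a label.
Empty conjunctions are $\top$ and empty disjunctions are $\bot$.

\begin{defn}
A {\it cover} of a model $N$ is a frame $(W^\ast, \prec^\ast)$ in which each point $a$ is assigned a point $\pi(a)$ of $N$ and a label $\Gamma(a)$, so that:
\begin{description}
	\item[(C1)] $\pi$ maps the set of successors of $a$ onto the set of successors of $\pi(a)$;
	\item[(C2)] every literal in $\Gamma(a) \setminus F$ is true at $\pi(a)$;
	\item[(C3)] if $\Box\alpha \in \Gamma(a)$, then $\alpha \in \Gamma(b)$ for every successor $b$ of $a$;
	\item[(C4)] if $\Diamond\alpha \in \Gamma(a)$, then $\alpha \in \Gamma(b)$ for some successor $b$ of $a$.
\end{description}
\end{defn}

\begin{lem}\label{Val}
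Every cover carries a valuation such that, for all points $a$,
\begin{enumerate}
	\item if $\alpha \in \Gamma(a)$, then $a \Vdash \alpha$;
	\item if $\lit(\psi) \cap F = \emptyset$ and $a \Vdash \psi$, then $\pi(a) \Vdash \psi$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\Gamma(a)$ contains $p$ or $\neg p$, make that literal true at $a$.
Otherwise give $p$ the value that it has at $\pi(a)$.
Clause 1 follows by induction on $\alpha$, from the definition of a label, (C3) and (C4).
A literal true at $a$ either belongs to $\Gamma(a)$ or is true at $\pi(a)$, so (C2) gives Clause 2 for literals.
The general case follows by induction on $\psi$, using (C1) for $\Box$ and $\Diamond$.
\end{proof}

\begin{defn}
A formula $\chi$ with $\lit(\chi) \subseteq \lit(\varphi) \setminus F$ is {\it adequate} if, whenever $\chi$ is true at a point $x$ of an $L$-model $N$, some cover of $N$ is an $L$-frame and has a point $a$ with $\pi(a) = x$ and $\varphi \in \Gamma(a)$.
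\end{defn}

\begin{prop}\label{Crit}
Suppose that, in every $L$-model, each point satisfying $\varphi$ satisfies some adequate formula of depth at most $k$.
Then $(\varphi, P, Q)$ has a uniform Lyndon interpolant in $L$ of depth at most $k$.
\end{prop}
\begin{proof}
By Fact \ref{Fin}, the adequate formulas of depth at most $k$ fall into finitely many equivalence classes.
Choose one of these formulas from each class, and let $\theta$ be their disjunction.
Then $\lit(\theta) \subseteq \lit(\varphi) \setminus F$, and $L \vdash \varphi \to \theta$ by the hypothesis and Fact \ref{FMP}.

Let $L \vdash \varphi \to \psi$ with $\lit(\psi) \cap F = \emptyset$, and let $x \Vdash \theta$ in an $L$-model.
Since $x$ satisfies an adequate formula, there is a cover that is an $L$-frame and has a point $a$ with $\pi(a) = x$ and $\varphi \in \Gamma(a)$.
Under the valuation of Lemma \ref{Val} we have $a \Vdash \varphi$, hence $a \Vdash \psi$, and hence $x \Vdash \psi$.
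Therefore $L \vdash \theta \to \psi$ by Fact \ref{FMP}.
\end{proof}

In each cover constructed below, the points are pairs and $\pi$ is the second projection.

\section{ULIP for $\K$, ${\bf KB}$ and related logics}\label{Sec:K}

For a finite set $X$ of formulas, let $\nabla X = \Box \bigvee X \land \bigwedge_{\xi \in X} \Diamond \xi$.
Fix an $L$-model $M$, and define for its points $u$
\[
	\chi^0_u = \lambda_u, \qquad \chi^{k+1}_u = \lambda_u \land \nabla\{\chi^k_v : u \prec v\}.
\]
By induction on $k$, the formula $\chi^k_u$ is true at $u$, has depth at most $k$, and has all its literals in $\lit(\varphi) \setminus F$.

\begin{thm}\label{ULIPK}
Let $L$ be $\K$, ${\bf KD}$, ${\bf KT}$, ${\bf KB}$, ${\bf KDB}$ or ${\bf KTB}$.
Then $L$ has ULIP, and each $(\varphi, P, Q)$ has a uniform Lyndon interpolant of depth at most $d(\varphi)$.
\end{thm}
\begin{proof}
By Proposition \ref{Crit}, it is enough to show that $\chi^{d(\varphi)}_w$ is adequate whenever $w \Vdash \varphi$ in $M$.
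Consider the labels $\Gamma^k_u = \{\alpha \in \Gamma_u : d(\alpha) \leq k\}$ and $\emptyset$.
Write $\Gamma \lhd \Delta$ if $\Box\alpha \in \Gamma$ implies $\alpha \in \Delta$ for all $\alpha$.
When $L$ is ${\bf KB}$, ${\bf KDB}$ or ${\bf KTB}$, require in addition that $\Box\alpha \in \Delta$ imply $\alpha \in \Gamma$.
In either case $u \prec v$ implies $\Gamma^{k+1}_u \lhd \Gamma^k_v$; the additional requirement is met because $M$ is then symmetric.

Given an $L$-model $N$, let $W^\ast$ consist of all pairs $(\Gamma^k_u, x)$ with $x \Vdash \chi^k_u$ and all pairs $(\emptyset, x)$, where $x$ ranges over $N$.
Label each pair by its first coordinate, and put
\[
	(\Gamma, x) \prec^\ast (\Delta, y) \iff \Gamma \lhd \Delta\ \text{and}\ x \prec y.
\]
Condition (C2) holds because of the conjuncts $\lambda_u$, and (C3) holds by definition.
We check (C1) and (C4) at a point $(\Gamma, x)$.
\begin{itemize}
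	\item Suppose $\Gamma = \Gamma^{k+1}_u$ and $x \Vdash \chi^{k+1}_u$.
	Each successor $y$ of $x$ satisfies $\chi^k_v$ for some $v \succ u$, and then $(\Gamma, x) \prec^\ast (\Gamma^k_v, y)$.
	If $\Diamond\alpha \in \Gamma$, then $\alpha \in \Gamma^k_v$ for some $v \succ u$.
	As $x \Vdash \Diamond\chi^k_v$, the point $(\Gamma, x)$ has a successor labelled $\Gamma^k_v$.
	\item Otherwise $\Gamma$ is $\Gamma^0_u$ or $\emptyset$, and contains no modal operators.
	Then (C4) is vacuous, and $(\Gamma, x) \prec^\ast (\emptyset, y)$ for every $y \succ x$.
\end{itemize}
So we have a finite cover of $N$.
If $N$ is serial, so is the cover, by (C1).
If $L$ requires reflexivity or symmetry, then both $\lhd$ (on these labels) and the relation of $N$ have the property, and so does $\prec^\ast$.
Thus the cover is an $L$-frame.
Finally, if $x \Vdash \chi^{d(\varphi)}_w$, then $(\Gamma^{d(\varphi)}_w, x)$ is a point over $x$ whose label contains $\varphi$.
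\end{proof}

The same formulas serve for the Euclidean logics.

\begin{thm}\label{ULIP5}
Let $L$ be ${\bf K5}$, ${\bf KD5}$, ${\bf K45}$, ${\bf KD45}$, ${\bf KB5}$ or ${\bf S5}$.
Then $L$ has ULIP, with interpolants of depth at most $2$.
\end{thm}
\begin{proof}
We show that $\chi^2_w$ is adequate whenever $w \Vdash \varphi$ in $M$.
Let $N$ be an $L$-model.
In a Euclidean frame, if $u \prec v \prec t$, then $v$ and $t$ have the same successors.
Suppose that $u \prec v$ in $M$, $x \prec y$ in $N$ and $y \Vdash \chi^1_v$, and put $\xi = \nabla\{\lambda_t : v \prec t\}$.
Then $\chi^1_t = \lambda_t \land \xi$ for all $t \succ v$.
Also $\xi$ is true at $y$, and so at every successor of $y$.
Hence $y \Vdash \chi^2_v$.
It follows that
\[
	x \Vdash \chi^2_u \quad \text{implies} \quad x \Vdash \lambda_u \land \nabla\{\chi^2_v : u \prec v\}.
\]
Take the pairs $(u, x)$ with $x \Vdash \chi^2_u$, labelled by $\Gamma_u$, and let $(u, x) \prec^\ast (v, y)$ if $u \prec v$ and $x \prec y$.
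Condition (C3) is clear, and the displayed implication gives (C1), (C2) and (C4).
This cover inherits seriality by (C1), and the other frame conditions coordinatewise.
If $x \Vdash \chi^2_w$, then $(w, x)$ is the required point.
\end{proof}

\section{ULIP for $\GL$ and $\Grz$}\label{Sec:GL}

Let $L$ be $\GL$ or $\Grz$, let $M$ be an $L$-model, and write $B$ for $B(\varphi)$.
For a point $u$ of $M$, put
\[
	b(u) = |\{\Box\alpha \in B : u \nVdash \Box\alpha\}|, \qquad
	g(u) = |\{\Box\alpha \in B : u \nVdash \Box(\alpha \to \Box\alpha)\}|.
\]
We define a set $C$ of boxed formulas and the {\it rank} $r(u)$ as follows:
\[
\begin{array}{lll}
	\text{for } \GL: & C = B, & r(u) = 2b(u); \\[2pt]
	\text{for } \Grz: & C = B \cup \{\Box(\alpha \to \Box\alpha) : \Box\alpha \in B\}, & r(u) = b(u) + 2g(u).
\end{array}
\]
We also use two relations on $M$:
\begin{itemize}
	\item $u \mathrel{R} v$ if $v \Vdash \gamma \land \Box\gamma$ for every $\Box\gamma \in C$ that is true at $u$;
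	\item $u \mathrel{S} v$ if $u \prec v$ and $r(v) \leq r(u) - 2$.
\end{itemize}

\begin{lem}\label{Rank}\leavevmode
\begin{enumerate}
	\item $R$ is transitive and contains $\prec$.
	\item If $u \mathrel{R} v$, then $r(v) \leq r(u)$.
	If moreover $r(v) = r(u)$, then $u$ and $v$ have the same $R$-successors.
	\item If $\Diamond\alpha \in \Gamma_u$, then either $\alpha \in \Gamma_v$ for some $v$ with $u \mathrel{S} v$, or $L = \Grz$ and $\alpha \in \Gamma_u$.
\end{enumerate}
\end{lem}
\begin{proof}
Clause 1 is immediate from the definition of $R$ and the transitivity of $\prec$.
If $u \mathrel{R} v$, then every member of $C$ true at $u$ is true at $v$.
So the rank cannot increase, and it is unchanged only if $u$ and $v$ satisfy the same members of $C$.
This gives Clause 2.

For Clause 3, put $\gamma = \neg\alpha$, so that $\Box\gamma \in B$ and $u \nVdash \Box\gamma$.
Let $v$ be maximal among the successors of $u$ that satisfy $\alpha$.
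Then $\gamma$ holds at every successor of $v$ other than $v$.
For $\GL$, this means that $v \Vdash \Box\gamma$, so $b(v) < b(u)$.
For $\Grz$, we may assume $u \Vdash \gamma$, and then $u \nVdash \Box(\gamma \to \Box\gamma)$ by reflexivity.
On the other hand, $\gamma$ fails at $v$, and $\Box\gamma$ holds at every other successor of $v$ by transitivity and antisymmetry.
So $v \Vdash \Box(\gamma \to \Box\gamma)$, and $g(v) < g(u)$.
In both cases $r(v) \leq r(u) - 2$.
\end{proof}

We would like $\chi_u$ to say $\lambda_u \land \bigwedge_{u S v} \Diamond\chi_v \land \Box\bigvee_{u R v} \chi_v$.
This is circular only where $u \mathrel{R} v$ and $r(v) = r(u)$, and there we leave out the boxed conjunct of $\chi_v$.
Thus we define, by recursion on $r(u)$,
\begin{align*}
	\delta_u &= \lambda_u \land \bigwedge_{u S v} \Diamond\chi_v, \\
	\beta_u &= \Box\Bigl(\bigvee_{u R v,\ r(v) < r(u)} \chi_v \ \lor \bigvee_{u R v,\ r(v) = r(u)} \delta_v\Bigr), \\
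	\chi_u &= \delta_u \land \beta_u.
\end{align*}
At each rank, all the $\delta_u$ are defined before the $\beta_u$.
The literals of these formulas lie in $\lit(\varphi) \setminus F$.

\begin{lem}\label{Chi}\leavevmode
\begin{enumerate}
	\item $u \Vdash \chi_u$ and $d(\chi_u) \leq r(u) + 1$.
	\item In any transitive model, if $x \Vdash \chi_u$ and $x \prec y$, then $y \Vdash \chi_v$ for some $v$ with $u \mathrel{R} v$.
\end{enumerate}
\end{lem}
\begin{proof}
1. We use induction on the rank.
If $u \mathrel{S} v$, then $u \prec v$, $v \Vdash \chi_v$ and $d(\Diamond\chi_v) \leq r(v) + 2 \leq r(u)$.
So $u \Vdash \delta_u$ and $d(\delta_u) \leq r(u)$, for all $u$ of the given rank.
Now every disjunct in $\beta_u$ has depth at most $r(u)$, and every successor $v$ of $u$ has a disjunct in $\beta_u$, which is true at $v$.
So $u \Vdash \beta_u$ and $d(\beta_u) \leq r(u) + 1$.

2. The point $y$ satisfies one of the disjuncts in $\beta_u$.
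We need only consider a disjunct $\delta_v$, where $u \mathrel{R} v$ and $r(v) = r(u)$.
By Lemma \ref{Rank}.2, $\beta_v$ is the same formula as $\beta_u$.
This boxed formula is true at $x$, and so at $y$ by transitivity.
Hence $y \Vdash \delta_v \land \beta_v$.
\end{proof}

\begin{thm}\label{ULIPGL}
$\GL$ and $\Grz$ have ULIP.
Each $(\varphi, P, Q)$ has a uniform Lyndon interpolant of depth at most $2n(\varphi) + 1$ in $\GL$, and one of depth at most $3n(\varphi) + 1$ in $\Grz$.
\end{thm}
\begin{proof}
Ranks are at most $2n(\varphi)$ for $\GL$ and at most $3n(\varphi)$ for $\Grz$.
By Proposition \ref{Crit} and Lemma \ref{Chi}.1, it is enough to show that $\chi_w$ is adequate whenever $w \Vdash \varphi$ in $M$.

Given an $L$-model $N$, let $W^\ast$ consist of the pairs $(u, x)$, with $u$ in $M$ and $x$ in $N$, such that $x \Vdash \chi_u$.
Label $(u, x)$ by $\Gamma_u$, and let $(u, x) \prec^\ast (v, y)$ if
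\[
	u \mathrel{R} v, \qquad x \prec y, \qquad \text{and} \qquad (x \neq y \ \text{ or }\ r(v) < r(u) \ \text{ or }\ u = v).
\]
The last condition is automatic for $\GL$.
For $\Grz$ it prevents proper clusters.

This is an $L$-frame.
Indeed, $R$ and the relation of $N$ are transitive.
If a $\prec^\ast$-path begins and ends over the same point of $N$, then it stays over that point by antisymmetry, so each of its steps either lowers the rank or is a loop.
Hence $\prec^\ast$ is transitive and antisymmetric.
It is irreflexive for $\GL$ because $N$ is, and reflexive for $\Grz$ because $R$ and $N$ are.

It is also a cover of $N$.
\begin{description}
	\item[(C1)] Let $(u, x) \in W^\ast$ and $x \prec y$.
	If $y \neq x$, then Lemma \ref{Chi}.2 provides a successor $(v, y)$ of $(u, x)$.
	If $y = x$, then $L = \Grz$ and $(u, x)$ is its own successor.
	\item[(C2)] This holds because $\lambda_u$ is a conjunct of $\chi_u$.
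	\item[(C3)] If $\Box\alpha \in \Gamma_u$ and $u \mathrel{R} v$, then $\Box\alpha \in C$, so $\alpha \in \Gamma_v$.
	\item[(C4)] Let $(u, x) \in W^\ast$ and $\Diamond\alpha \in \Gamma_u$, and apply Lemma \ref{Rank}.3.
	If $u \mathrel{S} v$ and $\alpha \in \Gamma_v$, then $x \Vdash \delta_u$ gives $y \succ x$ with $y \Vdash \chi_v$, and $(u, x) \prec^\ast (v, y)$ since $r(v) < r(u)$.
	Otherwise $L = \Grz$, $\alpha \in \Gamma_u$, and $(u, x)$ is its own successor.
\end{description}
If $x \Vdash \chi_w$, then $(w, x)$ is a point over $x$ whose label contains $\varphi$.
So $\chi_w$ is adequate.
\end{proof}

Kurahashi \cite{Kur20} asked whether the bound $3n(\varphi) + 3$ is optimal.
Theorem \ref{ULIPGL} shows that it is not, for either logic.
We have no matching lower bounds, so the following question remains.

\begin{prob}
Can the coefficients $2$ and $3$ in Theorem \ref{ULIPGL} be lowered?
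\end{prob}

\end{document}
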